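\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{flushleft}
{\Large\bf Explicit formulas of the normalized Mumford form at every boundary point}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract:} \
We determine the normalized Mumford form of any genus and weight, to all orders and over the integers, around every singular stable curve. It is the product of the Mumford forms of the components, a monomial in the smoothing parameters, and a ratio of powers of two explicit determinants. If all components are rational, this becomes an infinite product over a Schottky group under the trivialization by Reidemeister torsion. The product formula holds for Mumford curves and, after regrouping, on the whole Schottky space. For genus at least three we also construct a basis of $k$-differentials consisting of products of normalized abelian differentials, and give the leading term of the Mumford form in this basis.
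\vspace{3ex}

\noindent
{\bf 1. Introduction}
\vspace{2ex}

\noindent
Fix integers $g>1$ and $k>0$. On the moduli stack $\overline{\mathcal M}_g$ over ${\mathbb Z}$ of stable curves, let $\lambda_k$ be the determinant of cohomology of the $k$-th power of the dualizing sheaf, and put
$$
d_k=6k^2-6k+1,\qquad e_k=k(k-1)/2 .
$$
By a theorem of Mumford \cite{Mu3} (see also \cite[Theorem 3.1]{I4}), there is a homomorphism
$$
\mu_{g,k}:\lambda_k\longrightarrow\lambda_1^{\otimes d_k}
$$
whose divisor is $e_k$ times the boundary $\partial{\mathcal M}_g$. This condition fixes $\mu_{g,k}$ up to a sign, and $\mu_{g,k}$ is called the {\it normalized Mumford form}.

The formulas for $\mu_{g,k}$ by theta functions \cite{BM,MaV} leave a constant undetermined. Products over Schottky groups entered the subject through string theory \cite{DFLS}, and through the formulas of Zograf \cite{Z} and McIntyre-Takhtajan \cite{McT} for determinants of Laplacians. From the latter, Ichikawa derived product formulas for the normalized form. He treated $k=2$ using products of normalized abelian differentials \cite{I4}, and all $k$ using differentials normalized by Eichler integrals \cite{I2,I3}. These expansions are taken at irreducible rational curves with $g$ nodes, and the product converges absolutely for Schottky groups whose limit set has dimension less than $1$. At the other boundary points the leading term is known from the compatibility with clutching \cite{Fr,I3}. It is pointed out in \cite{I4} that an analog of the formula given there exists for general $k$, provided that one can choose a basis consisting of products of normalized abelian differentials.

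In this paper we give the complete expansion at {\it every} boundary point. Let $C$ be obtained by smoothing the nodes of a stable curve by equations $z_hz_{-h}=y_h$, where the normalized components $X_v$ have arbitrary genera $g_v$ and the $z_h$ are arbitrary formal coordinates. There is an elementary isomorphism $\sigma_k$ from $\bigotimes_v\lambda_k(X_v)$ to $\lambda_k(C)$. Our main result (Theorem 3.1) is the identity
$$
\mu_{g,k}\circ\sigma_k=\pm\Bigl(\prod_h y_h\Bigr)^{e_k}\,\sigma_1^{\otimes d_k}\circ\bigotimes_v\mu_{g_v,k}
$$
of formal power series over any base ring, and Corollary 3.2 writes it out by determinants. If all $g_v$ are $0$, it becomes
$$
\mu_{g,k}(\tau_k)=\pm\frac{Z_1^{d_k}}{Z_k}\,\omega^{\otimes d_k},\qquad
Z_k=\prod_{\{\gamma\}}\prod_{m\ge k}\left(1-q_\gamma^m\right)
$$
for every dual graph (Theorem 4.3). Here $\tau_k$ is the Reidemeister torsion of the Eichler complex and $\omega$ is the exterior product of the normalized abelian differentials. When $Z_1$ is expanded by word length, the formula converges for every complex Schottky group, and hence gives $\mu_{g,k}$ at every Riemann surface (Theorem 4.4). Finally, Theorem 4.5 supplies the basis required in \cite{I4} for all $k$, with a closed formula for the leading term. It contains the main theorem of \cite{I4} as the case $k=2$, with a correction by a factor $y_1$.

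Our proof does not use determinants of Laplacians. Its key point is the invariance of $\mu_{g,k}$ under the Virasoro algebra. This goes back to Kontsevich \cite{K}, Beilinson-Schechtman \cite{BS} and Arbarello-De Concini-Kac-Procesi \cite{ADKP}, and we prove the version needed for stable curves. The principle that sewing is compatible with the Virasoro action comes from conformal field theory \cite{S,TUY}; it was recently applied to Teichm\"uller modular forms in \cite{CC}. Formal sewing is treated in detail in \cite{Po}, and the super Mumford form is studied near the boundary in \cite{FKP}. A relation between torsion and Zograf products for closed hyperbolic $3$-manifolds is due to Park \cite{Pa}.
\vspace{3ex}

\noindent
{\bf 2. Sewing and regluing}
\vspace{2ex}

\noindent
{\it 2.1. Conventions.}
Rings are noetherian. For a family $Y$ of nodal curves, put $\lambda_k(Y)=\det R\Gamma(Y,\omega_Y^k)$ in the sense of \cite{KM}. If the fibers are connected, $H^1(Y,\omega_Y)$ is trivialized by the trace. Orderings of bases affect only signs, and we fix them once and for all.

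We also need Mumford forms of genus $0$ and $1$. The space $H^0({\mathbb P}^1,\omega^{1-k})$ has the basis $z^j(dz)^{1-k}$ $(0\le j\le 2k-2)$, whose exterior product is $PGL_2$-invariant. By Serre duality it gives a generator ${\bf 1}$ of $\lambda_k({\mathbb P}^1)$, and we put $\mu_{0,k}({\bf 1})={\bf 1}^{\otimes d_k}$. For integral nodal or smooth curves of genus $1$, the sheaf $\omega$ is the pullback of $\lambda_1$, so that $\lambda_k=\lambda_1$. We define $\mu_{1,k}$ as the $e_k$-th power of the discriminant, which is a section of $\lambda_1^{\otimes12}$. Note that $d_k=1+12e_k$. We call a curve {\it admissible} if it is smooth of genus $0$, integral and at most nodal of genus $1$, or stable of genus $>1$. We write $\mu(Y)$ for its Mumford form of weight $k$.
\vspace{2ex}

\noindent
{\it 2.2. Sewing.}
Let $\Delta$ be the dual graph of a singular stable curve of genus $g$, with genus $g_v$ at the vertex $v$. Orient its edges, denote by $E$ the set of edges and by $\pm E$ the set of half-edges, and let $v_h$ be the vertex of $h\in\pm E$. A {\it sewing datum} over a ring $R$ consists of proper smooth curves $X_v$ of genus $g_v$, disjoint sections $p_h$ of $X_{v_h}$, and formal coordinates $z_h$ at $p_h$. Put $X=\coprod X_v$ and $p=\sum p_h$, and let $C_0$ be the stable curve obtained by identifying $p_h$ with $p_{-h}$. For variables $y_h=y_{-h}$, put
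$$
A_\Delta=R[[y_h\ (h\in E)]],\quad y_\Delta=\prod_{h\in E}y_h,\quad B_\Delta=A_\Delta[1/y_\Delta],\quad A_N=A_\Delta/I^N,
$$
where $I$ is the ideal generated by the $y_h$. Gluing $(X-p)\otimes A_N$ with the rings $A_N[[z_h,z_{-h}]]/(z_hz_{-h}-y_h)$ gives a stable curve $C_N$ over $A_N$ (cf. \cite[Section 3]{Po}). By Grothendieck's existence theorem these curves come from a stable curve $C$ over $A_\Delta$, and the pullback of $\partial{\mathcal M}_g$ is the divisor $y_\Delta=0$.

We expand a $k$-differential $\psi$ on $X-p$ at $p_h$ as
$$
\psi=\sum_m\psi_{h,m}\,\zeta_{h,m},\qquad \zeta_{h,m}=z_h^m(dz_h/z_h)^k .
$$
At the node, $\omega_{C_N}$ is generated by $dz_h/z_h=-dz_{-h}/z_{-h}$. Hence $\psi$ is a section of $\omega_{C_N}^k$ if and only if
$$
D_{h,m}(\psi):=\psi_{h,-m}-(-1)^ky_h^m\,\psi_{-h,m}=0\qquad(h\in\pm E,\ m\ge0).
$$
For $m=0$ the equations for $h$ and $-h$ are equivalent, and we keep only the one with $h\in E$. Take $r\ge\max(N,k)$ and put ${\mathcal F}_r=\omega_X^k((k+r)p)\otimes A_N$. On the topological space of $C_0$ we have exact sequences of sheaves of $A_N$-modules
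\begin{equation}
0\to\omega_X^k\otimes A_N\to{\mathcal F}_r\to{\mathcal P}_r\to0,\qquad
0\to\omega_{C_N}^k\to{\mathcal F}_r\stackrel{D}{\to}{\mathcal Q}_r\to0. \tag{2.1}
\end{equation}
Here ${\mathcal P}_r$ and ${\mathcal Q}_r$ are supported at the nodes and are free, with coordinates $\psi_{h,m}$ $(-r\le m<k)$ and $D_{h,m}$ $(0\le m\le r)$ respectively. These coordinates trivialize $\det{\mathcal P}_r$ and $\det{\mathcal Q}_r$, so that both $\lambda_k(X)\otimes A_N$ and $\lambda_k(C_N)$ are identified with $\det R\Gamma({\mathcal F}_r)$. Increasing $r$ adds the same coordinates to ${\mathcal P}_r$ and ${\mathcal Q}_r$. In the limit we therefore obtain an isomorphism
$$
\sigma_k:\lambda_k(X)\otimes A_\Delta\stackrel{\sim}{\longrightarrow}\lambda_k(C),\qquad \lambda_k(X)=\bigotimes_v\lambda_k(X_v),
$$
compatible with base change in $R$. It has the following properties.
\begin{itemize}
\item[(S1)] Modulo $I^N$, both $C$ and $\sigma_k$ depend only on the $z_h$ modulo $z_h^{2r+2}$. Indeed, such jets determine the coefficients $\psi_{h,m}$ $(|m|\le r)$ of the sections of ${\mathcal F}_r$, also in weight $0$.
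\item[(S2)] Replacing $(z_h,y_h)$ by $(tz_h,ty_h)$ for one $h$ and a unit $t$ leaves $C$ unchanged and multiplies $\sigma_k$ by $t^{e_k}$. Indeed, $\zeta_{h,m}$ is multiplied by $t^m$, and the factors with $m\le0$ occur in both ${\mathcal P}_r$ and ${\mathcal Q}_r$. What remains is $\prod_{m=1}^{k-1}t^m$.
\end{itemize}

\noindent
{\it 2.3. Regluing.}
Let $Y$ be an admissible curve over a ${\mathbb C}$-algebra $A$, and let $P$ be a section of its smooth locus with a formal coordinate $w$. Put
$$
H=A((w))(dw)^k=H_+\oplus H_-,\quad H_+=A[[w]](dw)^k,\quad H_-=w^{-1}A[w^{-1}](dw)^k .
$$
Let $\alpha$ be a continuous $A$-automorphism of $A((w))$ which is the identity modulo a nilpotent ideal of $A$. It also acts on $H$. The {\it reglued curve} $Y^\alpha$ coincides with $Y$ outside $P$, and a function with expansion $f$ at $P$ has the new expansion $\alpha f$. Thus the sections of $\omega^k_{Y^\alpha}$ are the differentials whose expansion lies in $\alpha^{-1}H_+$.

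The modules $H_+$ and $\alpha^{-1}H_+$ are both complementary to $H_-$, and both contain $w^rH_+$ for large $r$. Projection along $H_-$ identifies their quotients by $w^rH_+$. Comparing $\omega_Y^k$ and $\omega^k_{Y^\alpha}$ with their common subsheaf $\omega_Y^k(-rP)$, we get an isomorphism
$$
\rho_\alpha:\lambda_k(Y)\stackrel{\sim}{\longrightarrow}\lambda_k(Y^\alpha).
$$

\noindent
{\bf Proposition 2.1} (cf. \cite{ADKP,BS,K}).
{\it Let $u\in{\mathbb C}((w))\,d/dw$ and $\alpha=1+\varepsilon u$, where $\varepsilon^2=0$. Then over $A[\varepsilon]$,}
$$
\mu(Y^\alpha)\circ\rho_\alpha=\rho_\alpha^{\otimes d_k}\circ\mu(Y).
$$

\noindent
{\it Proof.}
We work on the stack $\widehat{\mathcal M}$ over ${\mathbb C}$ of triples $(Y,P,w)$ of a given genus. It is a projective limit of smooth stacks. Regluing by $1+\varepsilon u$ defines a vector field $\hat u$ on $\widehat{\mathcal M}$, which is tangent to the boundary because nothing is changed at the nodes. The divisor of $\mu$ is supported on the boundary. Hence there is a regular function $a_u$ on $\widehat{\mathcal M}$, linear in $u$, such that the left hand side is $1+\varepsilon a_u$ times the right hand side. If $u$ is regular at $w=0$, then $Y^\alpha=Y$ and $\rho_\alpha={\rm id}$, so that $a_u=0$.

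We next compare $\rho_\beta\rho_\alpha$ with $\rho_{\beta\alpha}$, where $\alpha=1+\varepsilon u$, $\beta=1+\varepsilon'u'$ and $\varepsilon^2=\varepsilon'^2=0$. Write operators on $H$ in blocks with respect to $H_\pm$, and put $\bar\alpha=\alpha^{-1}$, $\bar\beta=\beta^{-1}$. The two isomorphisms differ by the determinant of the composite of the three projections $H_+\to\bar\alpha H_+\to\bar\alpha\bar\beta H_+\to H_+$, taken along $H_-$, $\bar\alpha H_-$ and $H_-$. This composite is
$$
(\bar\alpha\bar\beta)_{++}\,(\bar\beta_{++})^{-1}(\bar\alpha_{++})^{-1}=1+\varepsilon\varepsilon'\,u_{+-}u'_{-+}.
$$
The vector field $L_m=w^{m+1}d/dw$ sends $w^j(dw)^k$ to $(j+k(m+1))w^{j+m}(dw)^k$. So for $u=L_m$ and $u'=L_n$, the trace of $u_{+-}u'_{-+}$ vanishes unless $m=-n>0$, in which case it is
$$
\sum_{j=0}^{m-1}\bigl(j+k(1-m)\bigr)\bigl(j-m+k(m+1)\bigr)=-d_k\,\frac{m^3-m}{6}.
$$
This is $d_k$ times its value for $k=1$. Therefore the discrepancy cancels on ${\rm Hom}(\lambda_k,\lambda_1^{\otimes d_k})$. Since $\beta\alpha=(1+\varepsilon\varepsilon'[u',u])\alpha\beta$, we obtain
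\begin{equation}
a_{[u',u]}=\hat u\,a_{u'}-\hat u'a_u. \tag{2.2}
\end{equation}

By (2.2), $\hat L_na_{L_{-2}}=0$ for $n\ge1$. Moreover, rescaling $w$ preserves $H_\pm$, so it leaves $a_{L_{-2}}(dw)^2$ unchanged. Hence $a_{L_{-2}}(dw)^2$ is independent of $w$, and is a section of $\omega^2$ on the smooth locus of the universal curve. We show that it is zero. In genus $0$ this is clear. In genus $1$ it is a holomorphic modular form of weight $2$ and level $1$, hence zero. In genus $g>1$ it extends over the nodes, which have codimension $2$ in the smooth total space. It then gives a global section of $\pi_*\omega^2=\Omega^1(\log\partial{\mathcal M}_g)$ on $\overline{\mathcal M}_g$. A global logarithmic $1$-form is closed and is determined by its cohomology class on the open part; this is \cite[3.2]{D}, applied to a smooth projective variety dominating $\overline{\mathcal M}_g$ on which the boundary has normal crossings. Since $H^1({\mathcal M}_g({\mathbb C}),{\mathbb C})=0$ by \cite{Mu1}, the section is zero.

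Thus $a_{L_n}=0$ for $n\ge-2$. As $[L_{-1},L_{-n}]=(1-n)L_{-n-1}$, induction by (2.2) gives $a_u=0$ for all $u$. \ $\square$
\vspace{3ex}

\noindent
{\bf 3. Mumford form at the boundary}
\vspace{2ex}

\noindent
{\it 3.1. Sewing formula.}
For a sewing datum put $\mu(X)=\bigotimes_v\mu(X_v)$. It is an isomorphism because $X$ is smooth.
\vspace{2ex}

\noindent
{\bf Theorem 3.1.}
{\it For every stable graph $\Delta$ as above, every $k>0$ and every sewing datum over a ring $R$,
$$
\mu(C)\circ\sigma_k=\pm\,y_\Delta^{e_k}\cdot\sigma_1^{\otimes d_k}\circ\mu(X).
$$
The sign does not depend on the datum.}
\vspace{2ex}

\noindent
{\it Proof.}
Define $f=\sum_{\bf n}f_{\bf n}\prod_{h\in E}y_h^{n_h}\in A_\Delta$ by
$$
\mu(C)\circ\sigma_k=f\cdot\sigma_1^{\otimes d_k}\circ\mu(X).
$$
Then $f\in y_\Delta^{e_k}A_\Delta^\times$. Fix ${\bf n}$. By (S1), for large $s$ the coefficient $f_{\bf n}$ is a regular function on the stack ${\mathcal N}_s$ of sewing data whose coordinates are given modulo $z_h^s$. This stack is a bundle of jets over a product of moduli stacks of pointed smooth curves. So it is smooth over ${\mathbb Z}$ with nonempty geometrically connected fibers.

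We claim that $df_{\bf n}=0$ on ${\mathcal N}_s\otimes{\mathbb C}$. At a complex point the tangent space is $\bigoplus_vH^1(X_v,T_{X_v}(-sp))$. Choose $P\in X_v-p$ and a coordinate $w$ at $P$. Since $X_v-P$ is affine, every element of the $v$-th summand is the Kodaira-Spencer class of a regluing $X^\alpha$ at $P$, where $\alpha=1+\varepsilon u$ and the $p_h,z_h$ are kept fixed. Sewing $X^\alpha$ gives the reglued curve $C_N^\alpha$ modulo $I^N$.

The maps $\sigma_k$ and $\rho_\alpha$ are defined by exact sequences whose quotients are supported on the disjoint sets $p$ and $P$. By the compatibility of determinants with such sequences \cite{KM}, they commute:
$$
\sigma_k(X^\alpha)\circ\rho_\alpha(X)=\rho_\alpha(C_N)\circ\sigma_k(X).
$$
The same holds in weight $1$. Applying Proposition 2.1 to $X_v$ and to $C_N$, we get $f(X^\alpha)\equiv f(X)$ modulo $I^N$ for all $N$. This proves the claim.

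It follows that each $f_{\bf n}$ is constant on ${\mathcal N}_s\otimes{\mathbb C}$, and so is a rational number. By (S2), replacing $(z_h,y_h)$ by $(tz_h,ty_h)$ multiplies $f$ by $t^{e_k}$. Since the coefficients do not depend on $z_h$, we have $f_{\bf n}=0$ unless $n_h=e_k$ for all $h$. The remaining coefficient is a unit on ${\mathcal N}_s$, which has points of every characteristic. Hence it is $\pm1$. \ $\square$
\vspace{2ex}

\noindent
{\it 3.2. Explicit formula.}
Denote by $D^0$ the map $D$ at $y=0$. For $h\in\pm E$ and $m\ge1$, choose $\eta_{h,m}\in H^0(X-p,\omega_X^k)$ such that $D^0_{h',m'}(\eta_{h,m})$ is $1$ if $(h',m')=(h,m)$ and $0$ otherwise. These exist for $k>1$ because $H^1(C_0,\omega^k)=0$. For $k=1$ they are differentials of the second kind. Let ${\sf A}_k$ be the matrix whose entry in row $(h',m')$ and column $(h,m)$, for $m,m'\ge1$, is
$$
(-1)^k\,y_{h'}^{m'}\,(\eta_{h,m})_{-h',m'}.
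$$
Modulo $I^N$ it has finitely many nonzero rows, so $\det(1-{\sf A}_k)\in1+I$ is defined. Each $\psi\in H^0(C_0,\omega^k)$ extends to a section $\tilde\psi$ of $\omega_C^k$ by
$$
\tilde\psi=\psi+\sum c_{h,m}\eta_{h,m},\qquad
(c_{h,m})=(1-{\sf A}_k)^{-1}\bigl((-1)^ky_h^m\psi_{-h,m}\bigr).
$$
After localizing $R$, take bases $\{\psi_i\}$ of $H^0(C_0,\omega^k)$ and $\{\omega_i\}$ of $H^0(C_0,\omega)$. Define $\nu_k\in\lambda_k(X)$ and $\nu_1\in\lambda_1(X)$ by $\sigma_k(\nu_k)|_{y=0}=\bigwedge\psi_i$ and $\sigma_1(\nu_1)|_{y=0}=\bigwedge\omega_i$. Write $\mu(X)(\nu_k)=c\,\nu_1^{\otimes d_k}$ with $c\in R^\times$. All these quantities are computed on the components $X_v$.
\vspace{2ex}

\noindent
{\bf Corollary 3.2.}
{\it With this notation,}
$$
\mu_{g,k}\Bigl(\bigwedge\tilde\psi_i\Bigr)=\pm\,c\,y_\Delta^{e_k}\,\frac{\det(1-{\sf A}_1)^{d_k}}{\det(1-{\sf A}_k)}\Bigl(\bigwedge\tilde\omega_i\Bigr)^{\otimes d_k}.
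$$

\noindent
{\it Proof.}
Put $M_r=H^0({\mathcal F}_r)$. For large $r$, the complex $D:M_r\to{\mathcal Q}_r$ computes $R\Gamma(C_N,\omega^k)$, and $\sigma_k(\nu_k)$ is an element of $\det M_r\otimes\det{\mathcal Q}_r^{-1}$ which is independent of $y$. Write $D=D^0-K$, and let $G$ send the basis vector $(h,m)$ of ${\mathcal Q}_r$ to $\eta_{h,m}$ for $m\ge1$. The image of $K$ involves only these basis vectors. Hence $D=D^0(1-GK)$ and $\tilde\psi=(1-GK)^{-1}\psi$. For $k=1$, the maps $D$ and $D^0$ have the same cokernel, on which the trace is given by the sum of the residues. Therefore
$$
\sigma_k(\nu_k)=\det(1-GK)\bigwedge\tilde\psi_i=\det(1-{\sf A}_k)\bigwedge\tilde\psi_i,
$$
and likewise in weight $1$. Now apply Theorem 3.1. \ $\square$
\vspace{3ex}

\noindent
{\bf 4. Product formula}
\vspace{2ex}

\noindent
{\it 4.1. Eichler integral and torsion.}
Assume that $X_v={\mathbb P}^1_R$ for all $v$, and that each $z_h$ is an isomorphism $X_{v_h}\to{\mathbb P}^1_R$. Over $B_\Delta$, the relation $z_hz_{-h}=y_h$ defines an isomorphism $\phi_h:X_{v_{-h}}\to X_{v_h}$ with inverse $\phi_{-h}$. The composites along closed paths form a Schottky group $\Gamma_\Delta\cong\pi_1(\Delta)$, and $C$ is the generalized Tate curve of \cite{I1}.

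Put $t_h=1/z_h$, so that $X_{v_h}-p_h={\rm Spec}\,R[t_h]$. If $v_{h'}=v_{-h}$ and $h'\ne-h$, then $t_{h'}$ is a power series in $z_{-h}=y_ht_h$. Hence $\phi_{-h}$ induces a morphism
\begin{equation}
{\rm Spec}\,A_N[t_h]\longrightarrow{\rm Spec}\,A_N[t_{h'}] \tag{4.1}
\end{equation}
which is constant modulo $y_h$. The composite of these morphisms along a cyclically reduced closed path $\gamma$ has a unique fixed point, obtained by iteration. Its derivative there is the {\it multiplier} $q_\gamma$, which is divisible by the product of the $y_h$ along $\gamma$. We can therefore define
$$
Z_k=\prod_{\{\gamma\}}\prod_{m\ge k}\left(1-q_\gamma^m\right)\in1+I,
$$
where $\{\gamma\}$ runs over the primitive conjugacy classes in $\Gamma_\Delta-\{1\}$. The classes of $\gamma$ and $\gamma^{-1}$ are counted separately.

Let $W_h=A_N[t_h](dt_h)^k$. It has the basis $\zeta_{h,-m}$ $(m\ge k)$, whose members are regular on $X_{v_h}-p_h$. Define an operator $L$ on $W=\bigoplus_{h\in\pm E}W_h$ by
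$$
L\psi=(-1)^k\sum_{h\in\pm E}\sum_{m\ge k}y_h^m\,\psi_{-h,m}\,\zeta_{h,-m}.
$$
Its image is contained in a free submodule of finite rank.
\vspace{2ex}

\noindent
{\bf Proposition 4.1.}
{\it We have $\det(1-L)=Z_k$ in $A_N$.}
\vspace{2ex}

\noindent
{\it Proof.}
The data $(z_h)$ are parametrized by a smooth scheme over ${\mathbb Z}$, so we may assume that $R\supset{\mathbb Q}$. The block $W_{h'}\to W_h$ of $L$ is the pullback by (4.1) if $v_{h'}=v_{-h}$ and $h'\ne-h$, and is zero otherwise. Consider the composite along a closed path, with fixed point $a$ and multiplier $q$. Its pullback is triangular in the basis $(t-a)^j(dt)^k$, with diagonal entries $q^{j+k}$, so its trace is $q^k/(1-q)$. Hence
$$
-\log\det(1-L)=\sum_{n\ge1}\frac{{\rm Tr}\,L^n}{n}
=\sum_{\{\gamma\}}\sum_{j\ge1}\frac1j\,\frac{q_\gamma^{jk}}{1-q_\gamma^j}=-\log Z_k. \ \ \square
$$

Put $V_v=H^0(X_v,\omega^{1-k})$. By 2.1, $\det V_v$ has a generator which is preserved by the $\phi_h$. The {\it Eichler complex} is the chain complex over $B_\Delta$
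$$
\partial:{\sf C}_1=\bigoplus_{h\in E}V_{v_h}^*\longrightarrow{\sf C}_0=\bigoplus_vV_v^*,\qquad
\partial\ell=\ell-\ell\circ(\phi_h)_*\quad(\ell\in V_{v_h}^*)
$$
of $\Delta$ with coefficients in the local system $V^*$. The {\it Eichler integrals} of a $k$-differential $\psi$ are the functionals $\ell_h(\psi)\in V_{v_h}^*$ given by
$$
\ell_h(\psi)\bigl(z_h^{-m}(dz_h/z_h)^{1-k}\bigr)=\psi_{h,m}\qquad(|m|<k).
$$
In other words, $\ell_h(\psi)(\xi)$ is the residue of $\psi\xi$ at $p_h$.
\vspace{2ex}

\noindent
{\bf Proposition 4.2.}
{\it Over $B_\Delta$, the map $\psi\mapsto(\ell_h(\psi))_{h\in E}$ is an isomorphism $H^0(C,\omega^k)\cong{\rm Ker}\,\partial$. The cokernel of $\partial$ is $0$ for $k>1$ and $B_\Delta$ for $k=1$. Let $\tau_k$ be the generator of $\lambda_k(C)\otimes B_\Delta$ corresponding to the generator of $\det{\sf C}_1\otimes\det{\sf C}_0^{-1}$. Then}
$$
\sigma_k({\bf 1})=\pm\,y_\Delta^{e_k}\,Z_k\,\tau_k .
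$$

\noindent
{\it Proof.}
We use the following rule. Suppose that a two-term complex of based free modules has an acyclic subcomplex or quotient complex with differential $T$, compatible with the bases. Then the generator of its determinant is $\pm\det T$ times the generator for the remaining complex.

Let $W_r\subset W$ be spanned by the $\zeta_{h,-m}$ with $k\le m\le r$. Then $M_r=W_r\oplus M'$, where $M'=H^0(\omega_X^k((2k-1)p))\otimes A_N$. Also ${\mathcal Q}_r=W_r\oplus{\mathcal Q}'$, where ${\mathcal Q}'$ has the coordinates $D_{h,m}$ with $m<k$. An element of $W_r$ has $\psi_{h,m}=0$ for all $h$ and all $|m|<k$. Hence $D$ preserves $W_r$ and acts on it as $1-L$. By Proposition 4.1, this acyclic subcomplex contributes the factor $Z_k$. The quotient complex is $D':M'\to{\mathcal Q}'$, whose ranks do not depend on $N$, so we can pass to $A_\Delta$.

By Serre duality, the Eichler integrals give an exact sequence
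$$
0\to M'\to\bigoplus_{h\in\pm E}V_{v_h}^*\to\bigoplus_vV_v^*\to0,
$$
in which the last map is the sum at each vertex. By (2.1), $\sigma_k({\bf 1})/Z_k$ is thus the generator given by the bases of the complex
\begin{equation}
\bigoplus_{h\in\pm E}V_{v_h}^*\longrightarrow{\mathcal Q}'\oplus\bigoplus_vV_v^*. \tag{4.2}
\end{equation}
Fix $h\in E$. As functions of $\psi_{-h,j}$ $(|j|<k)$, the coordinates $D_{h,m}$ $(0\le m<k)$ and $D_{-h,m}$ $(0<m<k)$ form a diagonal matrix with entries $\pm y_h^m$ and $1$. Its determinant is $\pm y_h^{e_k}$, a unit of $B_\Delta$. The vanishing of these coordinates means that $\ell_{-h}=-\ell_h\circ(\phi_h)_*$. Eliminating the $\ell_{-h}$ therefore contributes $\pm y_\Delta^{e_k}$ and leaves the Eichler complex. So the Eichler complex computes $R\Gamma(C,\omega^k)\otimes B_\Delta$, where for $k=1$ the trace is, up to a sign, the sum ${\sf C}_0\to B_\Delta$. All the assertions follow. \ $\square$
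\vspace{2ex}

The generator $\tau_k$ is the Reidemeister torsion of $\Delta$ with coefficients in $V^*$. For $k=1$ it is $\pm\omega$, where $\omega=\omega_1\wedge\cdots\wedge\omega_g$ and the $\omega_i$ are the {\it normalized abelian differentials}, whose residues form a basis of $H_1(\Delta,{\mathbb Z})$. Theorem 3.1 and Proposition 4.2, applied in weights $k$ and $1$, now give the following.
\vspace{2ex}

\noindent
{\bf Theorem 4.3.}
{\it For every stable graph $\Delta$ with all $g_v=0$ and every $k>0$, we have over $B_\Delta$}
$$
\mu_{g,k}(\tau_k)=\pm\frac{Z_1^{d_k}}{Z_k}\,\omega^{\otimes d_k}.
$$

\noindent
{\it Remark.}
A Mumford curve over a complete discretely valued field is obtained from some such $C$ by specializing the $y_h$ to nonzero elements of the maximal ideal \cite{Mu2,I1}. The products then converge, so Theorem 4.3 holds for all these curves, whatever their reduction graph.
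\vspace{2ex}

\noindent
{\it 4.2. The whole Schottky space.}
Let $(\Gamma;\gamma_1,\dots,\gamma_g)$ be a marked Schottky group in $PGL_2({\mathbb C})$, and put $\gamma_{-i}=\gamma_i^{-1}$. There are Jordan domains $U_{\pm1},\dots,U_{\pm g}$ with disjoint closures such that $\gamma_i({\mathbb P}^1-U_{-i})=\overline{U_i}$. These groups, modulo conjugation, form the Schottky space ${\mathfrak S}_g$. It is a connected complex manifold, and every compact Riemann surface of genus $g$ is the surface $R_\Gamma$ uniformized by one of its points.

We take the Eichler complex of the graph with one vertex and $g$ loops, with $\phi_i=\gamma_i$, and replace the residues by the integrals $(2\pi\sqrt{-1})^{-1}\oint_{\partial U_i}$. These integrals identify $H^0(R_\Gamma,\omega^k)$ with ${\rm Ker}\,\partial$ (cf. \cite[Section 4]{McT}). So $\tau_k$ and $\omega$ are nowhere vanishing holomorphic sections on ${\mathfrak S}_g$. Let $|\gamma|$ be the cyclically reduced word length, and define $Z_{k,n}$ by the identity of formal power series in $t$
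$$
\sum_{n\ge0}Z_{k,n}\,t^n=\prod_{\{\gamma\}}\prod_{m\ge k}\left(1-t^{|\gamma|}q_\gamma^m\right).
$$
Each $Z_{k,n}$ is a polynomial in the numbers $q_\gamma^k/(1-q_\gamma)$ for the words of length at most $n$.
\vspace{2ex}

\noindent
{\bf Theorem 4.4.}
{\it Locally uniformly on ${\mathfrak S}_g$, there are constants $c>0$ and $0<\theta<1$ such that $|Z_{k,n}|\le c^n\theta^{n(n-1)/2}$. The sum $Z_k=\sum_nZ_{k,n}$ is holomorphic and nowhere zero. It equals the infinite product whenever the latter converges absolutely, in particular for $k>1$. On all of ${\mathfrak S}_g$ we have}
$$
\mu_{g,k}(\tau_k)=\pm\frac{Z_1^{d_k}}{Z_k}\,\omega^{\otimes d_k}.
$$

\noindent
{\it Proof.}
We use Ruelle's method of transfer operators \cite{R}. After conjugation, the $U_j$ are bounded. Let ${\mathcal H}_j$ be the space of $f(z)(dz)^k$ with $f$ holomorphic and square integrable on $U_j$. Since $\gamma_i(\overline{U_j})\subset U_i$ for $i\ne-j$, we can define ${\mathcal L}$ on $\bigoplus_j{\mathcal H}_j$ by
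$$
({\mathcal L}\psi)|_{U_j}=\sum_{i\ne-j}\gamma_i^*(\psi|_{U_i}).
$$
If $u$ is a Riemann map of $U_j$ onto the unit disk, then the functions $\sqrt{(n+1)/\pi}\,u^nu'$ form an orthonormal basis, and they decay exponentially on compact subsets. Hence $\bigoplus_j{\mathcal H}_j$ has an orthonormal basis $\{\beta_n\}_{n\ge0}$ with $\|{\mathcal L}\beta_n\|\le c_0\theta^n$ for some $\theta<1$. The same domains and constants serve for all nearby groups, because only the above inclusions are used.

Thus ${\mathcal L}$ is of trace class. As in Proposition 4.1, a cyclically reduced word with multiplier $q$ contributes $q^k/(1-q)$ to the trace of the corresponding power of ${\mathcal L}$ (cf. \cite{R}). Therefore $\det(1-t{\mathcal L})=\sum Z_{k,n}t^n$, and Hadamard's inequality gives
$$
|Z_{k,n}|\le\sum_{i_1<\cdots<i_n}c_0^n\,\theta^{i_1+\cdots+i_n}\le\Bigl(\frac{c_0}{1-\theta}\Bigr)^n\theta^{n(n-1)/2}.
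$$
So $Z_k$ is holomorphic on ${\mathfrak S}_g$. If $\sum_{\{\gamma\}}|q_\gamma|^k<\infty$, the product converges uniformly for $|t|\le1$, and hence equals $Z_k$ at $t=1$. This is always the case for $k>1$ \cite{McT}, so that $Z_k\ne0$ for $k>1$.

Now fix $2g$ distinct points $x_{\pm i}$ and put $z_i=(z-x_i)/(z-x_{-i})=1/z_{-i}$. The equations $z_iz_{-i}=y_i$ define an analytic family of stable curves over a small polydisk, whose formal completion is $C$. Its smooth fibers are the $R_\Gamma$ for which $\gamma_i$ has fixed points $x_{\pm i}$ and multiplier $y_i$. On this polydisk $\mu_{g,k}$, $\omega$ and the absolutely convergent products $Z_1,Z_k$ are holomorphic, and $\tau_k$ is meromorphic with poles only along $y_\Delta=0$. Their expansions in $y$ are the formal objects of 4.1. By Theorem 4.3,
$$
Z_k\,\mu_{g,k}(\tau_k)=\pm Z_1^{d_k}\omega^{\otimes d_k}
$$
holds on a nonempty open subset of ${\mathfrak S}_g$, and hence everywhere. The case $k=2$ shows that $Z_1$ has no zeros. \ $\square$
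\vspace{2ex}

\noindent
{\it 4.3. Products of normalized abelian differentials.}
We return to the setting of \cite{I4}. Let $\Delta$ have one vertex and $g$ loops, with $p_i=x_i$ and $x_1=0$, $x_{-1}=\infty$, $x_2=1$. Let $R$ be the polynomial ring over ${\mathbb Z}$ in the other $x_i$, with the differences of the finite $x_i$ inverted. Put
$$
z_1=z,\quad f_1=z,\qquad z_i=\frac{z-x_i}{z-x_{-i}},\quad f_i=\frac{(z-x_i)(z-x_{-i})}{x_i-x_{-i}}\quad(2\le i\le g),
$$
and $z_{-i}=1/z_i$. Then $\omega_i\equiv dz_i/z_i=dz/f_i$ modulo $I$. Regarding the $f_i$ as quadratic polynomials, let $r_{ij}\in R^\times$ be the resultant of $f_i$ and $f_j$. Let $s_i$ be the determinant of their coefficients
$$
s_i=\det(f_1,f_2,f_i)=\pm\frac{x_2x_{-2}-x_ix_{-i}}{(x_2-x_{-2})(x_i-x_{-i})}\qquad(3\le i\le g).
$$

Assume that $k>1$, and that $g>2$ or $g=k=2$. (For $g=2$ and $k>2$, the products of abelian differentials do not span.) Let $\omega^{(k)}$ be the exterior product of the following $(2k-1)(g-1)$ monomials:
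\begin{itemize}
\item[(a)] $\omega_1^{k-j}\omega_2^j$ $\ (0\le j\le k)$;
\item[(b)] $\omega_1^{k-1-j}\omega_2^j\omega_3$ $\ (2\le j<k)$;
\item[(c)] $\omega_1^{k-j}\omega_i^j$ $\ (1\le j\le k)$ and $\omega_1^{k-1-j}\omega_2\omega_i^j$ $\ (1\le j<k)$, for $3\le i\le g$.
\end{itemize}
For $k=2$ these are the products used in \cite{I4}. Identify $V$ with the polynomials of degree at most $2k-2$. Let $\Lambda_{g,k}$ be the square matrix obtained by evaluating on these monomials the Eichler integrals
\begin{equation}
\ell_1(\cdot)(z^{k-1}),\quad \ell_2(\cdot)((z-1)^j)\ \ (1\le j\le2k-2),\quad \ell_i(\cdot)(z^j)\ \ (i\ge3,\ 0\le j\le2k-2). \tag{4.3}
\end{equation}
As in \cite{McT,I4}, put $F_1=Z_1$ and $F_k=(1-y_1)^2\cdots(1-y_1^{k-1})^2(1-y_2^{k-1})Z_k$.
\vspace{2ex}

\noindent
{\bf Theorem 4.5.}
{\it Under these assumptions,
$$
\mu_{g,k}\bigl(\omega^{(k)}\bigr)=\pm\,y_1^{e_k}\det(\Lambda_{g,k})\frac{F_1^{d_k}}{F_k}\,\omega^{\otimes d_k}.
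$$
The coefficient of $\omega^{\otimes d_k}$ belongs to $\pm(y_1\cdots y_g)^{e_k}(c_{g,k}+I)$, where
$$
c_{g,k}=\frac1{r_{12}^{e_k}}\Bigl(\frac{s_3}{r_{23}}\Bigr)^{k-2}\prod_{i=3}^g\frac{s_i^{k-1}}{r_{1i}^{e_k}\,r_{2i}^{k-1}}
$$
and the middle factor is omitted for $k=2$. In particular, the monomials {\rm(a)--(c)} are a basis of the $k$-differentials over $R[1/(s_3\cdots s_g)][[y_1,\dots,y_g]]$, and hence generically in every characteristic.}
\vspace{2ex}

\noindent
{\it Proof.}
The dual of the Eichler complex is the map $V\to V^g$, $\xi\mapsto(\xi-(\phi_i)_*\xi)_i$. The elements of $V^g$ occurring in (4.3) are a basis of the kernel of a surjection $V^g\to B_\Delta^{2k-1}$. This surjection takes the coefficients of $z^j$ $(j\ne k-1)$ in the first component and the value at $z=1$ of the second. We have $(\phi_1)_*z^j=y_1^{k-1-j}z^j$ and $((\phi_2)_*\xi)(1)=y_2^{k-1}\xi(1)$. So the composite $V\to B_\Delta^{2k-1}$ is triangular, with determinant
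$$
\pm(1-y_2^{k-1})\prod_{0<|m|<k}(1-y_1^m)=\pm\,y_1^{-e_k}F_k/Z_k .
$$
Hence $\tau_k=\pm y_1^{-e_k}(F_k/Z_k)\psi^{(k)}$, where $\psi^{(k)}$ is the exterior product of the basis dual to (4.3). Since $\omega^{(k)}=\det(\Lambda_{g,k})\psi^{(k)}$, the first formula follows from Theorem 4.3.

For the other assertions, by Theorem 3.1 it suffices to show that $\omega^{(k)}/\sigma_k({\bf 1})=\pm c_{g,k}$ at $y=0$. By (4.2), this ratio is the volume of the monomials with respect to the exact sequence
$$
0\to H^0(C_0,\omega^k)\to R^{(2k-1)g}\to V^*\to0,
$$
whose middle term has the coordinates $\psi_{i,0}$ and $\psi_{\pm i,m}$ $(0<m<k)$. We view $f_l$ as the vector field $1/\omega_l$. Then $r_{ij}$ and $s_i$ are invariant under fractional linear changes of coordinate. If $f_l=a_lz_i^2+b_lz_i+c_l$ in the coordinate $z_i$, then $r_{li}=\pm a_lc_l$ and $s_i=\pm(a_1c_2-a_2c_1)$.

First we remove the poles of (b) at $x_{\pm3}$. Put $t_\pm=(f_1/f_2)(x_{\pm3})$. Then $S=(f_1-t_+f_2)(f_1-t_-f_2)/f_3$ is a quadratic polynomial, and
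$$
\eta:=\omega_3(\omega_2-t_+\omega_1)(\omega_2-t_-\omega_1)=\frac{S\,(dz)^3}{f_1^2f_2^2}.
$$
A unitriangular change involving (b) and (c) replaces (b) by the differentials $\omega_1^{k-3-j}\omega_2^j\eta$ $(0\le j\le k-3)$. After this change, the only members with poles at $x_{\pm i}$ for $i\ge3$ are those of (c) with index $i$.

Next we compute the block of index $i\ge3$, which is triangular with respect to the order of the pole. The monomial $\omega_i^k$ contributes $1$. At $x_i$ and $x_{-i}$ the leading terms of $\omega_l$ are $dz_i/c_l$ and $-dz_{-i}/a_l$. So the two monomials with pole order $j<k$ contribute
$$
\pm(a_1c_1)^{-(k-1-j)}\Bigl(\frac1{c_1a_2}-\frac1{c_2a_1}\Bigr)=\pm\frac{s_i}{r_{1i}^{k-j}\,r_{2i}}.
$$
The whole block thus contributes $\pm s_i^{k-1}r_{1i}^{-e_k}r_{2i}^{1-k}$.

The monomials $\omega_1^k$ and $\omega_2^k$ contribute $1$, through the coordinates $\psi_{1,0}$ and $\psi_{2,0}$. Put $n=k-2$. The remaining members have the form $\psi=f\,(dz)^k/(f_1f_2)^{k-1}$ with $\deg f\le2n$, where $f$ runs over
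\begin{equation}
f_1^jf_2^{n-j}\ \ (0\le j\le n),\qquad Sf_1^jf_2^{n-1-j}\ \ (0\le j<n). \tag{4.4}
\end{equation}
We first find the volume of the standard basis $f=z_2^j$ $(0\le j\le2n)$, using the coordinate $z_2$. The coordinates $\psi_{\pm1,m}$ $(0<m<k)$ correspond to a basis of the annihilator of $\omega_1^{1-k}$ in $V^*$, and can be cancelled against it. What remains is the sum of the residues at $x_{\pm2}$ of the $1$-form $\psi/\omega_1^{k-1}=f\,dz_2/z_2^{k-1}$. With respect to the polar coefficients of this $1$-form, the standard basis has volume $\pm1$. These coefficients arise from the $\psi_{2,m}$ and the $\psi_{-2,m}$ by triangular matrices of size $k-1$, with diagonal entries $c_1^{k-1}$ and $\pm a_1^{k-1}$ respectively. So the standard basis has volume $\pm r_{12}^{-(k-1)^2}$.

The determinant of (4.4) in the standard basis is
$$
\pm\det(f_1,f_2,S)^n\,r_{12}^{n(n-1)/2}.
$$
Indeed, both expressions are unchanged by $SL_2$ acting on the variable, by $SL_2$ acting on the pair $(f_1,f_2)$, and by adding a combination of $f_1,f_2$ to $S$. These operations reduce a general triple over ${\mathbb C}$ to $(\alpha z^2,\beta,\gamma z)$, for which both are $\pm(\alpha\beta)^{n^2}\gamma^n$.

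Finally, use the coordinate $z_3$ and let $(u_1,u_2,u_3)$ be the vector product of $(a_1,b_1,c_1)$ and $(a_2,b_2,c_2)$. Then $a_2c_2S=(u_1-u_2z_3)(u_2-u_3z_3)$, $u_2=\pm s_3$ and $r_{12}=u_2^2-u_1u_3$. Hence
$$
\det(f_1,f_2,S)=\frac{u_2(u_1u_3-u_2^2)}{a_2c_2}=\pm\frac{s_3\,r_{12}}{r_{23}}.
$$
The total exponent of $r_{12}$ is $-(k-1)^2+n+n(n-1)/2=-e_k$. Multiplying all the contributions gives $\pm c_{g,k}$. Since no $s_i$ is divisible by a prime number, the last assertion follows. \ $\square$
\vspace{2ex}

\noindent
{\it Remark.}
The factor $y_1^{e_k}$ does not appear in \cite[Theorem 3.4]{I2} and \cite[Theorem 3.4]{I4} (arXiv versions), but it cannot be omitted. Indeed, $\mu_{g,2}(\omega^{(2)})$ vanishes along $y_1=0$, whereas the leading term of $\det(\Lambda_{g,2})$ computed in \cite{I4} is not divisible by $y_1$. For $g=k=2$, Theorem 4.5 gives the leading term $y_1y_2(x_{-2}-2+x_{-2}^{-1})$, which is that of Igusa's cusp form of weight $10$.

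\begin{thebibliography}{ADKP}

\bibitem[ADKP]{ADKP} E. Arbarello, C. De Concini, V. G. Kac and C. Procesi, Moduli spaces of curves and representation theory, Comm. Math. Phys. 117 (1988), 1--36.

\bibitem[BM]{BM} A. A. Beilinson and Yu. I. Manin, The Mumford form and the Polyakov measure in string theory, Comm. Math. Phys. 107 (1986), 359--376.

\bibitem[BS]{BS} A. A. Beilinson and V. V. Schechtman, Determinant bundles and Virasoro algebras, Comm. Math. Phys. 118 (1988), 651--701.

\bibitem[CC]{CC} S. Carpi and G. Codogni, Vertex operator algebras, partition functions and Teichm\"uller modular forms, arXiv:2605.26972.

\bibitem[D]{D} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[DFLS]{DFLS} P. Di Vecchia, M. Frau, A. Lerda and S. Sciuto, A simple expression for the multiloop amplitude in the bosonic string, Phys. Lett. B 199 (1987), 49--56.

\bibitem[FKP]{FKP} G. Felder, D. Kazhdan and A. Polishchuk, Superperiods and superstring measure near the boundary of the moduli space of supercurves, arXiv:2408.11136.

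\bibitem[Fr]{Fr} G. Freixas i Montplet, An arithmetic Riemann-Roch theorem for pointed stable curves, arXiv:0710.3374.

\bibitem[I1]{I1} T. Ichikawa, Generalized Tate curve and integral Teichm\"uller modular forms, Amer. J. Math. 122 (2000), 1139--1174.

\bibitem[I2]{I2} T. Ichikawa, A product formula of Mumford forms, and the rationality of Ruelle zeta values for Schottky groups, arXiv:1409.1302.

\bibitem[I3]{I3} T. Ichikawa, Chern-Simons invariant and Deligne-Riemann-Roch isomorphism, Trans. Amer. Math. Soc. 374 (2021), 2987--3005; see also arXiv:1411.3058.

\bibitem[I4]{I4} T. Ichikawa, An explicit formula of the normalized Mumford form, arXiv:1812.08331.

\bibitem[K]{K} M. L. Kontsevich, The Virasoro algebra and Teichm\"uller spaces, Funct. Anal. Appl. 21 (1987), 156--157.

\bibitem[KM]{KM} F. Knudsen and D. Mumford, The projectivity of the moduli space of stable curves I, Math. Scand. 39 (1976), 19--55.

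\bibitem[MaV]{MaV} M. Matone and R. Volpato, Vector-valued modular forms from the Mumford form, Schottky-Igusa form, product of Thetanullwerte and the amazing Klein formula, arXiv:1102.0006.

\bibitem[McT]{McT} A. McIntyre and L. A. Takhtajan, Holomorphic factorization of determinants of Laplacians on Riemann surfaces and a higher genus generalization of Kronecker's first limit formula, Geom. Funct. Anal. 16 (2006), 1291--1323.

\bibitem[Mu1]{Mu1} D. Mumford, Abelian quotients of the Teichm\"uller modular group, J. Analyse Math. 18 (1967), 227--244.

\bibitem[Mu2]{Mu2} D. Mumford, An analytic construction of degenerating curves over complete local rings, Compositio Math. 24 (1972), 129--174.

\bibitem[Mu3]{Mu3} D. Mumford, Stability of projective varieties, Enseign. Math. 23 (1977), 39--110.

\bibitem[Pa]{Pa} J. Park, Reidemeister torsion, complex volume, and Zograf infinite product, arXiv:1612.06480.

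\bibitem[Po]{Po} A. Polishchuk, Extended clutching construction for the moduli of stable curves, arXiv:2110.04682.

\bibitem[R]{R} D. Ruelle, Zeta-functions for expanding maps and Anosov flows, Invent. Math. 34 (1976), 231--242.

\bibitem[S]{S} G. Segal, The definition of conformal field theory, in: Topology, Geometry and Quantum Field Theory, London Math. Soc. Lecture Note Ser. 308, 2004, 421--577.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, Adv. Stud. Pure Math. 19 (1989), 459--566.

\bibitem[Z]{Z} P. G. Zograf, Liouville action on moduli spaces and uniformization of degenerate Riemann surfaces, Leningrad Math. J. 1 (1990), 941--965.

\end{thebibliography}

\end{document}
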